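\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ep}{\epsilon}
\newcommand{\La}{\Lambda}

\title{On stability of the Titchmarsh--Lions convolution theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the theorem of Titchmarsh and Lions, if the convolution of two compactly supported functions vanishes in a half-space $t<T$, then the factors vanish in half-spaces $t<a$ and $t<b$ with $a+b=T$. We determine how large the factors can be there when the convolution is only known to be of size $\ep$. For functions bounded in $H^{s}(\R^{d})$ the worst case is of exact order $|\ln\ep|^{-s/2}$, with one exception: for real functions of one variable it is $|\ln\ep|^{-2s/3}$. If one settles for $a+b=T-\eta$, the order improves to $|\ln\ep|^{-s}$, and we find the transition between these laws uniformly in $\eta$. No sign or nondegeneracy conditions are imposed on the factors. As an application, we obtain conditional stability estimates of optimal order for deautoconvolution from limited data.
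\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}
In 1926 E.~C.~Titchmarsh \cite{titc26} proved that the left end-points of the supports of two functions add under convolution. J.-L.~Lions \cite{lions51} extended this to several variables, where the convex hulls of compact supports add (see also \cite[Theorem~4.3.3]{horm83}). The theorem is the basis of Mikusi\'nski's operational calculus \cite{miku59}. It describes the invariant subspaces of the Volterra operator \cite{dono57}, and it is used to identify attractors of nonlinear wave equations \cite{koko07}. In inverse problems it is a standard way to prove uniqueness, for example for sources in diffusion and wave equations \cite{lly19,kly21,cly21} and for the recovery of a function from its autoconvolution \cite{goho94,ghbks14,hwd22}.

Measured data are never exact, and so one would like to know what remains of the theorem when the convolution is small rather than zero. For nonnegative factors there is no cancellation, and an answer is given by the reverse convolution inequality of Saitoh, Tuan and Yamamoto \cite{sty02}. Its applications to inverse source problems rely on a bound for the number of sign changes (see \cite{lly19}). For a known kernel and data on the whole line, error estimates follow from lower bounds for entire functions \cite{trtr06}. For the autoconvolution equation, rates and conditional stability estimates have been obtained for solutions that do not vanish at the origin \cite{janno00}, for solutions with a sparse Fourier representation \cite{bfh16}, and near particular solutions \cite{ghh19,weho19}. The difficulty of proving rates for general solutions is discussed in \cite{buho15,abhs16}. We are not aware of any quantitative form of the convolution theorem for general factors, even in one dimension.

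In this paper we find the exact order of stability in all dimensions. Let $f$ and $g$ lie in the unit ball of $H^{s}(\R^{d})$ and be supported in the unit ball of $\R^{d}$. Suppose that the $L^{2}$ norm of $f*g$ in the half-space $t<T$ is at most $\ep=e^{-L}$, and let $\eta\in[0,1]$. We show that there are $a$ and $b$ with $a+b=T-\eta$, such that the $L^{2}$ norms of $f$ in $t<a$ and of $g$ in $t<b$ are $O(\La^{-s})$, where
\begin{equation}
\label{law}
\La=
\begin{cases}
\max\{L^{2/3},\ \sqrt{\eta}\,L\}&\text{for real functions of one variable},\\
\max\{L^{1/2},\ \eta L\}&\text{in all other cases}.
\end{cases}
\end{equation}
In each case the order $\La^{-s}$ is attained, for every $s>0$ and uniformly in $\eta$.

As in the complex-analytic proofs of the classical theorem \cite{titc26,rans20}, we read the position of the support from the logarithm of the modulus of the Laplace transform, which is additive under convolution. With inexact data this information is available only in a strip of width comparable to $L$. We extract it by the Poisson inequality for the strip \cite{hirs53}, keeping the exact boundary values on the imaginary axis. This avoids any loss of powers of $\ln L$ and gives an estimate for arbitrary $L^{2}$ factors, Theorem~\ref{th:UB}.

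Two further ingredients are needed. The first concerns the upper bound in several variables. The one-dimensional argument splits $T$ between $f$ and $g$ separately at each transversal frequency, whereas we need one splitting for all of them. We compare the two factors at different frequencies by applying the maximum principle along a suitable complex curve (Lemma~\ref{lem:cross}).

The second is the construction of extremal pairs. It is well known that the convolution theorem fails for measures of unbounded support, such as those with Fourier transforms $\exp(\pm e^{i\theta})$ (see \cite{gou02} and the references there). Our one-dimensional examples are built from high powers of unimodular variants of this pair. For real functions of several variables they would give only the exponent $2s/3$. To reach $s/2$ we use a different pair, made of the two branches of a square root (Lemma~\ref{lem:pair}).

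\section{Preliminaries and problem formulation}
\label{sec:prelim}
Points of $\R^{d}$ are written as $(t,x)$, where $t\in\R$ and $x\in\R^{d-1}$. The Fourier transform is
\[
\hat f(y,\xi)=\int_{\R^{d}}f(t,x)e^{-iyt-i\xi\cdot x}\,dt\,dx.
\]
When $d=1$ the variables $x$ and $\xi$ are absent. We write $\|f\|$ for the norm in $L^{2}(\R^{d})$, and
\[
\|f\|_{<a}^{2}=\int_{t<a}|f|^{2}\,dt\,dx,\qquad
\|f\|_{H^{s}}^{2}=\frac{1}{(2\pi)^{d}}\int_{\R^{d}}(1+y^{2}+|\xi|^{2})^{s}|\hat f|^{2}\,dy\,d\xi .
\]

An a priori bound stronger than $L^{2}$ is necessary for stability. Indeed, if $g\ne0$ is a test function and $f=g\cos Nt$, then $f*g\to0$ as $N\to\infty$, while neither factor tends to zero. We therefore fix $s>0$ and a field $\K\in\{\R,\C\}$. Let $\mathfrak{B}$ be the set of $\K$-valued functions that are supported in the closed unit ball and satisfy $\|f\|_{H^{s}}\le1$. This class is invariant under rotations, so the direction of the half-space is immaterial. The quantity we study is
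\begin{equation}
\label{Delta}
\Delta(\ep,\eta)=\sup\Big\{\min\{\|f\|_{<a},\|g\|_{<b}\}:\ f,g\in\mathfrak{B},\ a,b\in\R,\ \|f*g\|_{<a+b+\eta}\le\ep\Big\}.
\end{equation}
The Titchmarsh--Lions theorem says that $\Delta(0,0)=0$.

To connect (\ref{Delta}) with the statement in the Introduction, suppose that $\|f*g\|_{<T}\le\ep$. The functions $\|f\|_{<a}$ and $\|g\|_{<T-\eta-a}$ are continuous in $a$. The first is nondecreasing and vanishes near $-\infty$, while the second is nonincreasing and vanishes near $+\infty$. Hence they agree at some $a$, and this $a$ both maximizes their minimum and minimizes their maximum. Thus $\Delta(\ep,\eta)$ is the best bound that can be guaranteed for both $\|f\|_{<a}$ and $\|g\|_{<b}$ by a choice of the splitting $a+b=T-\eta$.

Let $\kappa=2$ if $d=1$ and $\K=\R$, and let $\kappa=1$ otherwise. Then (\ref{law}) reads
\begin{equation}
\label{Lambda}
\La=\La(\ep,\eta)=\max\left\{L^{\frac{\kappa}{\kappa+1}},\ \eta^{\frac{1}{\kappa}}L\right\},\qquad L=\ln\frac1\ep .
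\end{equation}

\begin{theorem}
\label{th:main}
Let $d\ge1$ and $s>0$. There are positive constants $c$, $C$ and $\ep_{0}$, depending only on $d$ and $s$, such that
\begin{equation}
\label{main}
c\La^{-s}\le\Delta(\ep,\eta)\le C\La^{-s}
\end{equation}
for all $\ep\in(0,\ep_{0}]$ and all $\eta\in[0,1]$.
\end{theorem}

From now on $\ep$ is small, and $c$, $C$ denote positive constants independent of $\ep$ and $\eta$. We have $\sqrt L\le\La\le L$. Examining the two cases in (\ref{Lambda}), we also find that
\begin{equation}
\label{rho}
\rho:=\left(\frac{\La}{L}\right)^{\kappa}=\max\left\{\eta,\frac1\La\right\},\qquad L^{-2/3}\le\rho\le1 .
\end{equation}

Formula (\ref{rho}) has a heuristic meaning that guides both halves of the proof. Think of $t$ as time. Each factor has an arrival time at each frequency, and the hypothesis bounds the sum of the two arrival times from below only when they are taken at the same frequency. Over frequencies of size $\La$ an arrival time can vary by about $\La/L$. For a real function of one variable it is an even function of the frequency, and the variation is about $(\La/L)^{2}$. This variation is harmless as long as it is smaller than the margin $\eta$ or the wavelength $1/\La$. Above the frequency determined by (\ref{rho}) only the $H^{s}$ bound is left, and it gives $\La^{-s}$.

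\section{The upper bound}
\label{sec:UB}
We prove an estimate that requires no smoothness. It says that what is left of one of the factors in its half-space is controlled by the high-frequency part of that factor. Fix an integer $k\ge1$ and let
\begin{equation}
\label{RM}
R=\frac{L}{10},\qquad M=\frac{\La}{2000},\qquad Q=\{(t,x):|t|\le2,\ |x|\le1\}.
\end{equation}
We measure the high-frequency part of $h\in L^{2}(\R^{d})$ by the norm $E$, where
\[
E(h)^{2}=\frac{1}{(2\pi)^{d}}\int_{\R^{d}}\min\left\{1,\frac{y^{2}+|\xi|^{2}}{M^{2}}\right\}^{k}|\hat h|^{2}\,dy\,d\xi .
\]
Fix $\chi_{0}\in C_{0}^{\infty}(-2,2)$ with $0\le\chi_{0}\le1$ and $\chi_{0}=1$ near $[-1,1]$. Let $\Pi$ be the Fourier multiplier whose symbol is $\chi_{0}(y/M)$ for $|\xi|\le M$ and zero for $|\xi|>M$. Then
\begin{equation}
\label{Eprop}
\|h-\Pi h\|\le E(h)\le\|h\|,\qquad E(h)\le M^{-s}\|h\|_{H^{s}}\quad\text{for }s\le k.
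\end{equation}

\begin{theorem}
\label{th:UB}
There are positive constants $C$ and $\ep_{0}$, depending only on $d$ and $k$, with the following property. Let $f$ and $g$ be $\K$-valued functions supported in $Q$, with $\|f\|\le1$ and $\|g\|\le1$. Suppose that $\|f*g\|_{<\eta}\le\ep$, where $\eta\in[0,1]$ and $\ep\in(0,\ep_{0}]$. Then
\begin{equation}
\label{UB}
\|h\|_{<0}+\left\|(1+M|t|)^{k}\,\Pi h\right\|_{<0}\le C\left(E(h)+L^{-k}\right)
\end{equation}
holds for $h=f$ or for $h=g$.
\end{theorem}

The upper bound in (\ref{main}) follows. Indeed, if $a\le-1$ or $b\le-1$, the minimum in (\ref{Delta}) is zero. If $a$ or $b$ exceeds $1$, we may replace it by $1$, which preserves both the constraint and the minimum. Translating $f$ by $-a$ and $g$ by $-b$ in $t$, we obtain a pair as in Theorem~\ref{th:UB}. It remains to take $k\ge s$ and use (\ref{Eprop}). The weight in (\ref{UB}) will be needed only in Section~\ref{sec:auto}.

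The rest of this section is the proof of Theorem~\ref{th:UB}.

\subsection{Reduction to the Laplace transforms}
For $z=\sigma+iy\in\C$ and $\zeta\in\C^{d-1}$ we define the entire function
\[
F(z,\zeta)=\frac1A\int_{Q}f(t,x)e^{-zt-i\zeta\cdot x}\,dt\,dx,\qquad A^{2}=|Q|+|2Q|^{1/2},
\]
and we define $G$ from $g$ in the same way. Since the $L^{1}$ norms of $f$ and $g$ are at most $|Q|^{1/2}$,
\begin{equation}
\label{apriori}
|F(z,\zeta)|,\ |G(z,\zeta)|\le e^{2\sigma+|\Im\zeta|},\qquad\sigma\ge0.
\end{equation}
The function $f*g$ is supported in $2Q$. Its $L^{1}$ norm is at most $|Q|$ on $t\ge\eta$ and at most $|2Q|^{1/2}\ep$ on $-4\le t<\eta$. For $0\le\sigma\le2R$ we have $\ep e^{4\sigma}\le e^{-\sigma}\le e^{-\eta\sigma}$. Therefore,
\begin{equation}
\label{product}
|F(z,\xi)G(z,\xi)|\le e^{-\eta\sigma},\qquad 0\le\sigma\le2R,\quad\xi\in\R^{d-1}.
\end{equation}
This is the only consequence of the hypothesis on $f*g$ that we use.

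\subsection{Comparison of different transversal frequencies}
In (\ref{product}) both factors are evaluated at the same $\xi$. The next lemma gives the cost of separating the two arguments.

\begin{lemma}
\label{lem:cross}
For all $y\in\R$ and $\xi,\xi'\in\R^{d-1}$
\begin{equation}
\label{cross}
|F(R+iy,\xi)\,G(R+iy,\xi')|\le e^{-\eta R+|\xi-\xi'|}.
\end{equation}
\end{lemma}
\begin{proof}
For $d=1$ this is (\ref{product}), so let $d\ge2$. We first consider complex conjugate arguments. Fix $z$ with $\Re z=2R$ and $p,q\in\R^{d-1}$. The function
\[
w\mapsto F(z,p+wq)\,\overline{G(z,p+\bar wq)}\,e^{2i|q|w}
\]
is entire. It is bounded in the upper half-plane by (\ref{apriori}), and its modulus on the real axis is at most $e^{-2\eta R}$ by (\ref{product}). The same bound then holds at $w=i$, that is,
\begin{equation}
\label{conj}
|F(z,p+iq)\,G(z,p-iq)|\le e^{-2\eta R+2|q|},\qquad\Re z=2R.
\end{equation}

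Now let $p=(\xi+\xi')/2$ and $q=(\xi-\xi')/\sqrt2$, and consider the entire function
\[
\Phi(w)=F\left(w+iy,\,p+q\cos\frac{\pi w}{4R}\right)G\left(w+iy,\,p-q\cos\frac{\pi w}{4R}\right)
\exp\left(\eta w-2|q|\sin\frac{\pi w}{4R}\right)
\]
in the strip $0\le\Re w\le2R$. Write $\pi w/(4R)=\alpha+i\beta$, so that $0\le\alpha\le\pi/2$. Then
\begin{equation}
\label{trig}
|\Im\cos(\alpha+i\beta)|=\sin\alpha\,|\sinh\beta|\le\sin\alpha\cosh\beta=\Re\sin(\alpha+i\beta).
\end{equation}
Together with (\ref{apriori}) this gives $|\Phi(w)|\le e^{5\Re w}$. Thus $\Phi$ is bounded in the strip, and $|\Phi|\le1$ on its left side. On the right side the cosine is purely imaginary, so the second arguments of $F$ and $G$ are complex conjugates. By (\ref{conj}) and (\ref{trig}), $|\Phi|\le1$ there as well. The Phragm\'en--Lindel\"of principle gives $|\Phi(R)|\le1$. Since $\cos(\pi/4)=\sin(\pi/4)=1/\sqrt2$, this is (\ref{cross}).
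\end{proof}

We can now decide for which factor (\ref{UB}) is to be proved. Define
\begin{equation}
\label{arrival}
a_{f}(\xi)=-\frac1R\int_{\R}\ln|F(R+iy,\xi)|\,P_{*}(y)\,dy,\qquad
P_{*}(y)=\frac{\pi}{2R}\cdot\frac{1}{\cosh(\pi y/R)+1},
\end{equation}
and define $a_{g}$ similarly. These are the arrival times of Section~\ref{sec:prelim}. The function $P_{*}$ is a probability density, so by (\ref{apriori}) they take values in $[-2,+\infty]$. Lemma~\ref{lem:cross} shows that
\[
a_{f}(\xi)+a_{g}(\xi')\ge\eta-\frac{|\xi-\xi'|}{R}\ge\eta-\frac{\rho}{100},\qquad|\xi|,|\xi'|\le M.
\]
Here we used that for $d\ge2$ we have $\kappa=1$ and $2M/R=\rho/100$. Taking the infima over $\xi$ and $\xi'$, and interchanging $f$ and $g$ if necessary, we obtain
\begin{equation}
\label{select}
a_{f}(\xi)\ge a_{0}:=\frac\eta2-\frac{\rho}{200}\qquad\text{for all }|\xi|\le M.
\end{equation}
We will show that (\ref{UB}) holds for $h=f$.

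\subsection{Estimates near the imaginary axis}
The harmonic measure of the strip $0<\Re z<R$ at the point $z=\sigma+iy$ has the densities
\[
P_{j}(z,y')=\frac{1}{2R}\cdot\frac{\sin(\pi\sigma/R)}{\cosh(\pi(y-y')/R)-(-1)^{j}\cos(\pi\sigma/R)},\qquad j=0,1,
\]
on the left and right sides, respectively. Their integrals over $y'$, or over $y$, are $1-\sigma/R$ and $\sigma/R$. If $\Phi$ is analytic in the strip, and is continuous and bounded in its closure, then (see \cite{hirs53} or \cite[Chapter~V, \S4]{stwe71})
\begin{equation}
\label{Poisson}
\ln|\Phi(z)|\le\int_{\R}\ln|\Phi(iy')|\,P_{0}(z,y')\,dy'+\int_{\R}\ln|\Phi(R+iy')|\,P_{1}(z,y')\,dy'.
\end{equation}
For $|z|\ll R$ the density $P_{1}$ is close to $(\sigma/R)P_{*}$. The two values of $\kappa$ come from the following lemma, which is proved in Appendix~\ref{app:kernel}.

\begin{lemma}
\label{lem:kernel}
Let $\sigma>0$ and $|z|<R$. Then for all $y'\in\R$
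\[
P_{1}(z,y')\ge\frac\sigma R\left(1-\frac{5|z|}{R}\right)P_{*}(y'),\qquad
\frac{P_{1}(z,y')+P_{1}(z,-y')}{2}\ge\frac\sigma R\left(1-\frac{5|z|^{2}}{R^{2}}\right)P_{*}(y').
\]
\end{lemma}

We use it to show that in a half-annulus of radius comparable to $M$ the function $F$ obeys the same kind of bound as the Laplace transform of a function supported in $t\ge0$.

\begin{lemma}
\label{lem:annulus}
Assume (\ref{select}). If $\ep$ is small enough in terms of $d$ and $k$, then for every $\sigma>0$
\begin{equation}
\label{annulus}
I(\sigma):=\left(\int_{|\xi|\le M}\int_{M\le|\sigma+iy|\le3M}|F(\sigma+iy,\xi)|^{2}\,dy\,d\xi\right)^{1/2}\le C\left(E(f)+L^{-k}\right).
\end{equation}
\end{lemma}
\begin{proof}
Fix $\xi$ and $z=\sigma+iy$ in the domain of integration, and note that $3M<R$. Let
\[
J=\int_{\R}\ln|F(R+iy',\xi)|\,P_{1}(z,y')\,dy'
=2\sigma-\int_{\R}\big(2R-\ln|F(R+iy',\xi)|\big)P_{1}(z,y')\,dy'.
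\]
The expression in parentheses is nonnegative by (\ref{apriori}). If $\kappa=2$, then $d=1$ and $f$ is real, so this expression is even in $y'$, and $P_{1}$ may be replaced by its even part. By (\ref{RM}) and (\ref{rho}), $5(|z|/R)^{\kappa}\le3\rho/40$. In both cases Lemma~\ref{lem:kernel} and (\ref{select}) give
\[
J\le2\sigma-\sigma\left(1-\frac{3\rho}{40}\right)(2+a_{0})
\le\sigma\left(-a_{0}+\frac{3\rho}{16}\right)\le\sigma\left(\frac\rho4-\frac\eta2\right),
\]
where we used $a_{0}\le1/2$. Since $\rho\ge L^{-2/3}$, we have $(k+d)R^{-1}\ln L\le\rho/4$ for small $\ep$. Also, $\rho-\eta\le1/\La$ and $\sigma\le\La$. Hence,
\begin{equation}
\label{Jbound}
J\le\frac{\sigma(\rho-\eta)}{2}-\frac{\sigma\rho}{4}\le1+\frac\sigma R\ln L^{-k-d}.
\end{equation}

Let $W(z)=(z/(z+M))^{k}$. Then $|W|\le1$ in the right half-plane, $|W(z)|\ge2^{-k}$ for $|z|\ge M$, and $|W(iy')|\le\min\{1,|y'|/M\}^{k}$. We apply (\ref{Poisson}) to $\Phi=WF(\cdot,\xi)$ and use (\ref{Jbound}):
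\[
\ln|\Phi(z)|^{2}\le2+\int_{\R}\ln|\Phi(iy')|^{2}\,P_{0}(z,y')\,dy'+\frac\sigma R\ln L^{-2k-2d}.
\]
The integral of $P_{0}$ and the number $\sigma/R$ add up to $1$. By Jensen's inequality,
\[
|F(z,\xi)|^{2}\le4^{k}e^{2}\left(\int_{\R}|W(iy')F(iy',\xi)|^{2}P_{0}(z,y')\,dy'+L^{-2k-2d}\right).
\]
We integrate this in $y$ and $\xi$. Since $\int P_{0}\,dy\le1$, $F(iy',\xi)=\hat f(y',\xi)/A$ and $M\le L$, we obtain (\ref{annulus}).
\end{proof}

\subsection{Inversion of the Laplace transform}
To pass from $F$ back to $f$ we use an almost analytic extension of the cut-off function, as in \cite[\S3.1]{horm83}. Let $D=\partial_{\sigma}+i\partial_{y}$ and
\[
\chi(\sigma+iy)=\chi_{0}(\sigma)\sum_{j=0}^{k}\chi_{0}^{(j)}(y)\frac{(-i\sigma)^{j}}{j!}.
\]
Then $\chi(iy)=\chi_{0}(y)$, and $D\chi$ is supported in $\{1\le|z|\le3,\ |\sigma|\le2\}$. When $D$ is applied to the sum, the result telescopes to $i\chi_{0}^{(k+1)}(y)(-i\sigma)^{k}/k!$, while $\chi_{0}'(\sigma)=0$ for $|\sigma|\le1$. Hence $|D\chi|\le C|\sigma|^{k}$.

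The operator $D$ annihilates the entire function $F(z,\xi)e^{zt}$. Integrating $D[\chi(z/M)F(z,\xi)e^{zt}]$ over the half-plane $\sigma>0$, we get
\[
\int_{\R}\chi_{0}\left(\frac yM\right)F(iy,\xi)e^{iyt}\,dy
=-\frac1M\int_{0}^{2M}e^{\sigma t}\int_{\R}(D\chi)\left(\frac zM\right)F(z,\xi)e^{iyt}\,dy\,d\sigma .
\]
For $|\xi|\le M$ the left-hand side is a constant multiple of the Fourier transform of $\Pi f$ in $x$. For $t<0$ and $0<\sigma\le2M$ we have
\[
(1+M|t|)^{k}e^{\sigma t}\le\left(\frac M\sigma\right)^{k}(2+\sigma|t|)^{k}e^{-\sigma|t|}\le C\left(\frac M\sigma\right)^{k}.
\]
By Minkowski's inequality, Plancherel's theorem and Lemma~\ref{lem:annulus},
\[
\left\|(1+M|t|)^{k}\,\Pi f\right\|_{<0}\le\frac CM\int_{0}^{2M}\left(\frac M\sigma\right)^{k}\left(\frac\sigma M\right)^{k}I(\sigma)\,d\sigma
\le C\left(E(f)+L^{-k}\right).
\]
Finally, $\|f\|_{<0}\le\|\Pi f\|_{<0}+E(f)$ by (\ref{Eprop}). This proves Theorem~\ref{th:UB}.

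\section{The lower bound}
\label{sec:LB}
We now construct pairs that attain the order $\La^{-s}$. The following elementary estimates will be used twice. Let $v(\varphi)$ be either $\sin^{2}(\varphi/2)$ or $\cos^{2}(\varphi/2)$, and let $N\ge0$ be a continuous, rapidly decreasing function on $\R$. Then for $n\ge1$
\begin{equation}
\label{Laplace}
\int_{\R}v^{j}e^{-nv}N\,d\varphi\le Cn^{-j-1/2}\quad(j=0,2),\qquad
\int_{\R}(1-v)^{4n}N\,d\varphi\ge cn^{-1/2},
\end{equation}
the second inequality being valid if $N$ is positive at some zero of $v$. Both follow from the fact that $v(\varphi)$ is comparable to the squared distance from $\varphi$ to the zero set of $v$.

\subsection{Factors with separated spectra}
We begin with a pair whose convolution is small in the whole space.

\begin{lemma}
\label{lem:separated}
Let $r\in(0,1]$. There is $c=c(d,s,r)>0$ such that for all small $\ep$ one can find real $f,g\in\mathfrak{B}$, supported in the ball of radius $r$ about the origin, with
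\[
\|f*g\|\le\ep,\qquad\|f\|=cL^{-s},\qquad\|g\|\ge c.
\]
\end{lemma}
\begin{proof}
Let $n=\lceil L\rceil$ and $\varphi=ry/(2n)$. Define measures $\mu_{1}$ and $\mu_{2}$ by
\[
\hat\mu_{1}=\sin^{2n}(\varphi/2),\qquad\hat\mu_{2}=\cos^{2n}(\varphi/2).
\]
They are real, they are supported in $\{|t|\le r/2,\ x=0\}$, and $|\hat\mu_{1}\hat\mu_{2}|\le4^{-n}$. Fix a smooth $g_{0}\ge0$ supported in the ball of radius $r/8$, with $\|g_{0}\|_{H^{s}}=1$, and let $g=\mu_{2}*g_{0}$. Since $0\le\hat\mu_{2}\le1$ and $\hat\mu_{2}\to1$ pointwise as $n\to\infty$, we have $g\in\mathfrak{B}$ and $\|g\|\to\|g_{0}\|$.

Let $h(t,x)=g_{0}(nt,x)$ and $\phi=\mu_{1}*h$. Then $\hat h=n^{-1}\hat g_{0}(2\varphi/r,\xi)$, and $\Re\hat g_{0}(2\pi/r,0)>0$. We apply (\ref{Laplace}) with $v=\cos^{2}(\varphi/2)$, for which $|\hat\mu_{1}|^{2}=(1-v)^{2n}$, and obtain
\[
\|\phi\|\ge cn^{-1/4}\|h\|,\qquad\|\phi\|_{H^{s}}\le Cn^{s-1/4}\|h\|.
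\]
Thus $f=\phi/\|\phi\|_{H^{s}}$ belongs to $\mathfrak{B}$ and $\|f\|\ge cL^{-s}$. Moreover, for small $\ep$,
\[
\|f*g\|\le4^{-n}\|g_{0}\|_{L^{1}}\frac{\|h\|}{\|\phi\|}\le Cn^{1/4}4^{-n}\le\ep .
\]
Multiplying $f$ by a number in $(0,1]$, we achieve $\|f\|=cL^{-s}$.
\end{proof}

Taking $r=1/8$ and $a=b=1/8$ in (\ref{Delta}), we see that $\Delta(\ep,\eta)\ge cL^{-s}$ for every $\eta$. This is the lower bound in (\ref{main}) whenever $\La$ is comparable to $L$. In the rest of this section we may therefore assume that
\begin{equation}
\label{B}
2B\La\le L,
\end{equation}
where $B\ge1$ is a large constant, independent of $\ep$ and $\eta$, to be chosen below. The constants $c$ and $C$ will not depend on $B$.

\subsection{Reduction to a pair of periodic functions}
We say that two functions
\[
S_{j}(\theta,\varphi)=\sum_{m\in\mathbb{Z}}\ \sum_{|l|\le2}c^{(j)}_{ml}\,e^{-im\theta-il\varphi},\qquad c^{(j)}_{ml}\in\K,\quad j=1,2,
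\]
form a \emph{generating pair} if
\begin{itemize}
\item[(a)] $\sum_{m,l}|c^{(j)}_{ml}|e^{r|m|}\le A_{0}$ for some $r\in(0,1]$ and $A_{0}\ge1$;
\item[(b)] $|S_{j}|\le1$ on $\R^{2}$;
\item[(c)] the Fourier series of $S_{1}S_{2}$ contains only terms with $m\ge0$.
\end{itemize}
When $d=1$ we require that $S_{j}$ be independent of $\varphi$. Given such a pair and a positive integer $n\le L$, we define measures $\mu_{1}$ and $\mu_{2}$ on $\R^{d}$ by
\begin{equation}
\label{mu}
\hat\mu_{j}(y,\xi)=S_{j}\left(\frac y\ell,\frac{\xi_{1}}{8n}\right)^{n},\qquad\ell=\frac{16(2+\ln A_{0})}{r}\,L .
\end{equation}
Note that $L\le\ell\le CL$. The measures $\mu_{j}$ are $\K$-valued and are supported in $|x|\le1/4$. By (c), $\mu_{1}*\mu_{2}$ is supported in $t\ge0$. The supports of $\mu_{j}$ are in general unbounded in $t$, but the next lemma shows that they can be truncated.

\begin{lemma}
\label{lem:scheme}
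Let $h_{1}$, $h_{2}$ be smooth $\K$-valued functions supported in $\{0\le t\le1/16,\ |x|\le1/4\}$, and let $\phi_{j}=\mu_{j}*h_{j}$. Suppose that for $j=1,2$
\begin{equation}
\label{size}
\|\phi_{j}\|=1,\qquad\|\phi_{j}\|_{H^{s}}\le K\La^{s},\qquad\|h_{j}\|_{H^{s}}\le KL^{s+1},
\end{equation}
and that there are $t_{1},t_{2}\in\R$ and $w>0$ such that
\begin{equation}
\label{early}
\|(t-t_{j})\phi_{j}\|\le w,\qquad t_{1}+t_{2}+4w+\eta\le0.
\end{equation}
If $\ep$ is small enough in terms of $K$ and $s$, then $\Delta(\ep,\eta)\ge\La^{-s}/(4K)$. This bound is given by a pair supported in $|t|\le1/8$.
\end{lemma}
\begin{proof}
Let $\tilde\mu_{j}$ be the restriction of $\mu_{j}$ to $|t|\le1/16$, and let $\tilde\phi_{j}=\tilde\mu_{j}*h_{j}$. This function is supported in $\{|t|\le1/8,\ |x|\le1/2\}$. The weighted norm in (a) is submultiplicative, so the total variation of $\mu_{j}-\tilde\mu_{j}$ is at most $A_{0}^{n}e^{-r\ell/16}\le\ep^{2}$. Therefore, for small $\ep$,
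\[
\|\tilde\phi_{j}-\phi_{j}\|_{H^{s}}\le\ep^{2}KL^{s+1}\le\frac14 .
\]
Since $K\La^{s}\ge1$ by (\ref{size}), we have $\|\tilde\phi_{j}\|_{H^{s}}\le2K\La^{s}$. By Chebyshev's inequality, the $L^{2}$ norm of $\phi_{j}$ in $t\ge t_{j}+2w$ is at most $1/2$. Hence,
\[
\|\tilde\phi_{j}\|_{<t_{j}+2w}\ge\frac{\sqrt3}{2}-\frac14\ge\frac12 .
\]
By (b), the Fourier transforms of $\tilde\mu_{1}*\tilde\mu_{2}$ and $\mu_{1}*\mu_{2}$ differ by at most $3\ep^{2}$. Since $\phi_{1}*\phi_{2}$ vanishes for $t<0$,
\[
\|\tilde\phi_{1}*\tilde\phi_{2}\|_{<0}\le3\ep^{2}\|h_{1}\|_{L^{1}}\|h_{2}\|\le3\ep^{2}K^{2}L^{2s+2}\le\ep .
\]
We now take $f=\tilde\phi_{1}/(2K\La^{s})$, $g=\tilde\phi_{2}/(2K\La^{s})$, $a=t_{1}+2w$ and $b=t_{2}+2w$ in (\ref{Delta}).
\end{proof}

The first condition in (\ref{early}) will be checked by means of the identity
\begin{equation}
\label{position}
\big((t-t_{j})\phi_{j}\big)^{\wedge}=\hat\mu_{j}\,\widehat{th_{j}}+(i\partial_{y}\hat\mu_{j}-t_{j}\hat\mu_{j})\,\hat h_{j}.
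\end{equation}
In all three constructions below we write $\nu=n/\ell\le1$, and $\psi\in C_{0}^{\infty}(0,1/4)$ is a fixed nonnegative function with unit $L^{2}$ norm. We may assume that $\La\ge4$, so that $\psi(\La t)$ is supported in $[0,1/16]$.

\subsection{Functions of one variable}
Here we take $n=\lfloor L\rfloor$, so that $\nu\ge c$. Both generating pairs will satisfy $|S_{j}|=1$ and $S_{1}S_{2}=1$. In particular, convolution with $\mu_{j}$ preserves the $L^{2}$ and $H^{s}$ norms.

Suppose first that $\K=\C$, so that $\rho=\La/L$. Let
\[
S_{1}=e^{-i\cos\theta},\qquad S_{2}=e^{i\cos\theta},\qquad
h_{1}(t)=\La^{1/2}\psi(\La t)e^{iB\La t},\qquad h_{2}=\overline{h_{1}}.
\]
Then (\ref{size}) holds with $K=K(B,s)$, and $\phi_{2}=\overline{\phi_{1}}$. We have $i\partial_{y}\hat\mu_{1}=-\nu\sin(y/\ell)\hat\mu_{1}$, and we set $t_{1}=t_{2}=-\nu\sin(B\La/\ell)$. Since $|\sin(y/\ell)-\sin(B\La/\ell)|\le|y-B\La|/\ell$, formulas (\ref{position}) and (\ref{rho}) give
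\[
\|(t-t_{j})\phi_{j}\|\le\|th_{1}\|+\frac{\|h_{1}'-iB\La h_{1}\|}{\ell}\le C\left(\frac1\La+\frac\La\ell\right)\le C\rho=:w.
\]
By (\ref{B}), $B\La/\ell\le1$, and so $t_{1}+t_{2}\le-cB\rho$. Since $\eta\le\rho$, condition (\ref{early}) holds when $B$ is large enough.

Suppose now that $\K=\R$, so that $\rho=(\La/L)^{2}$. Let
\[
S_{1}=e^{i\sin\theta},\qquad S_{2}=e^{-i\sin\theta},\qquad
h_{1}(t)=\La^{1/2}\psi(\La t),\qquad h_{2}(t)=b_{B}\,h_{1}(t)\cos(B\La t).
\]
The Fourier coefficients of $S_{j}$ are real, because $S_{j}(-\theta)=\overline{S_{j}(\theta)}$. The number $b_{B}>0$ is chosen so that $\|h_{2}\|=1$. It is bounded for $B\ge1$, being continuous in $B$ with limit $\sqrt2$ at infinity. Again (\ref{size}) holds with $K=K(B,s)$. This time $i\partial_{y}\hat\mu_{j}=(-1)^{j}\nu\cos(y/\ell)\hat\mu_{j}$, and we set
\[
t_{1}=-\nu,\qquad t_{2}=\nu\cos(B\La/\ell).
\]
Using the inequality $|\cos\alpha-\cos\beta|\le|\alpha^{2}-\beta^{2}|/2$ in (\ref{position}), we obtain
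\[
\|(t-t_{1})\phi_{1}\|\le\|th_{1}\|+\frac{\|h_{1}''\|}{2\ell^{2}},\qquad
\|(t-t_{2})\phi_{2}\|\le\|th_{2}\|+\frac{\|h_{2}''+B^{2}\La^{2}h_{2}\|}{2\ell^{2}}.
\]
Both right-hand sides are at most $C(\La^{-1}+B\La^{2}\ell^{-2})\le CB\rho=:w$. On the other hand,
\[
t_{1}+t_{2}=-\nu\left(1-\cos\frac{B\La}{\ell}\right)\le-cB^{2}\rho,
\]
and (\ref{early}) holds when $B$ is large enough. By Lemma~\ref{lem:scheme}, the lower bound in (\ref{main}) is proved for $d=1$.

\subsection{Functions of several variables}
For $d\ge2$ we have $\rho=\La/L$ over both fields, so it is enough to give a real example. We look for two factors that live at different transversal frequencies and are both shifted towards negative $t$.

\begin{lemma}
\label{lem:pair}
There is a generating pair with real Fourier coefficients of the form
\begin{equation}
\label{pair}
S_{j}(\theta,\varphi)=e^{i\Psi(\theta)}(1-v_{j})\big(1-\beta(\theta)v_{j}\big),\qquad
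v_{1}=\sin^{2}\frac\varphi2,\quad v_{2}=\cos^{2}\frac\varphi2 .
\end{equation}
Here $\Psi$ and $\beta$ are smooth and $2\pi$-periodic, $|\beta|\le1/2$, $\Psi$ is real and odd, and $\Psi'(0)>0$.
\end{lemma}
\begin{proof}
The function
\[
\lambda(\omega)=\omega\sqrt{1+\frac{1}{4\omega^{2}}}=\omega+\sum_{m\ge1}\lambda_{-m}\omega^{-m}
\]
is analytic for $|\omega|>1/2$ and has real Laurent coefficients. Its square is the polynomial $\omega^{2}+1/4$. In particular, $\lambda'=\omega/\lambda$, and
\begin{equation}
\label{moment}
\sum_{m\ge1}m\lambda_{-m}=1-\lambda'(1)=1-\frac{2}{\sqrt5}>0.
\end{equation}
For small $\delta>0$ we expand
\[
\ln(1+\delta\lambda(\omega))=\sum_{m\in\mathbb{Z}}c_{m}\omega^{m},\qquad\frac23\le|\omega|\le\frac32 .
\]
The coefficients $c_{m}$ are real. By Cauchy's estimates, $|c_{-m}-\delta\lambda_{-m}|\le C\delta^{2}(2/3)^{m}$ for $m\ge1$. The function
\[
q(\omega)=\exp\Big(-c_{0}-\sum_{m\ge1}(c_{m}+c_{-m})\omega^{m}\Big)
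\]
is analytic in the disk $|\omega|<3/2$. For $\omega=e^{-i\theta}$ we have
\[
q(\omega)(1+\delta\lambda(\omega))=e^{i\Psi(\theta)},\qquad\Psi(\theta)=2\sum_{m\ge1}c_{-m}\sin m\theta .
\]
By (\ref{moment}), $\Psi'(0)=2\delta(1-2/\sqrt5)+O(\delta^{2})$. We fix $\delta$ so small that $\Psi'(0)>0$ and that $\beta=2\delta\lambda/(1+\delta\lambda)$ satisfies $|\beta|\le1/2$ on the unit circle. With $\omega=e^{-i\theta}$, we define
\[
S_{1}=q(\omega)\frac{1+\cos\varphi}{2}\big(1+\delta\lambda(\omega)\cos\varphi\big),\qquad
S_{2}=q(\omega)\frac{1-\cos\varphi}{2}\big(1-\delta\lambda(\omega)\cos\varphi\big).
\]
Substituting $\cos\varphi=1-2v_{1}=2v_{2}-1$ gives (\ref{pair}). The Fourier coefficients are real, and (a) holds because $q$ and $\lambda$ are analytic near the unit circle. Property (b) follows from
\begin{equation}
\label{Sbound}
(1-v_{j})^{2}\le|S_{j}|\le(1-v_{j})\left(1+\frac{v_{j}}{2}\right)\le e^{-v_{j}/2}.
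\end{equation}
Finally, the square root disappears from the product
\[
S_{1}S_{2}=q(\omega)^{2}\,\frac{\sin^{2}\varphi}{4}\left(1-\delta^{2}\Big(\omega^{2}+\frac14\Big)\cos^{2}\varphi\right).
\]
The right-hand side is analytic in $|\omega|<3/2$, which gives (c).
\end{proof}

We use this pair with $n=\lceil B\La\rceil$. By (\ref{B}), $\La\le n\le2B\La\le L$. Let $h$ be the multiple of
\[
\psi(\La t)\,\psi(8nx_{1})\prod_{m=2}^{d-1}\psi(d\cdot x_{m})
\]
with $\|h\|=1$. Its support is as required in Lemma~\ref{lem:scheme}. With $\theta=y/\ell$ and $\varphi=\xi_{1}/(8n)$, the function $\hat h$ is a multiple of $\hat\psi(y/\La)\hat\psi(\varphi)\prod_{m}\hat\psi(\xi_{m}/d)$. Since $\psi\ge0$ is supported in $(0,1/4)$, neither $\hat\psi(0)$ nor $\hat\psi(\pi)$ vanishes. The bounds in (\ref{Sbound}) depend only on $\varphi$, so the integrals that define the norms can be estimated one variable at a time. From (\ref{Laplace}) we obtain
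\begin{equation}
\label{norms}
\|\mu_{j}*h\|\ge cn^{-1/4},\qquad\|\mu_{j}*h\|_{H^{s}}\le Cn^{s-1/4},\qquad\|\mu_{j}*(th)\|\le C\La^{-1}n^{-1/4}.
\end{equation}
Thus the functions $h_{j}=h/\|\mu_{j}*h\|$ satisfy (\ref{size}) with $K=K(B,d,s)$.

Since $\Psi'$ is smooth, even and periodic, (\ref{pair}) gives
\[
\partial_{\theta}S_{j}=\left(i\Psi'(\theta)-\frac{\beta'(\theta)v_{j}}{1-\beta(\theta)v_{j}}\right)S_{j}
=\big(i\Psi'(0)+O(\theta^{2}+v_{j})\big)S_{j},
\]
uniformly on $\R^{2}$. We set $t_{1}=t_{2}=-\nu\Psi'(0)$. Then
\[
|i\partial_{y}\hat\mu_{j}-t_{j}\hat\mu_{j}|\le C\nu(\theta^{2}+v_{j})e^{-nv_{j}/2}.
\]
We insert this into (\ref{position}) and use (\ref{Laplace}) and (\ref{norms}):
\[
\|(t-t_{j})\phi_{j}\|\le C\left(\frac1\La+\nu\frac{\La^{2}}{\ell^{2}}+\frac\nu n\right)\le C\rho=:w.
\]
In the last step we used $\nu\le1$ and $\nu/n=1/\ell\le1/\La$. Since $\nu\ge B\La/\ell$, we have $t_{1}+t_{2}\le-cB\rho$, and (\ref{early}) holds when $B$ is large enough. Lemma~\ref{lem:scheme} now gives the lower bound in (\ref{main}) for $d\ge2$. The proof of Theorem~\ref{th:main} is complete.

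\section{The deautoconvolution problem}
\label{sec:auto}
In this section $d=1$. The problem with limited data, as posed in \cite{goho94}, is to recover a function $u$ on $(0,1)$ from approximate values of
\[
(u*u)(t)=\int_{0}^{t}u(t-t')u(t')\,dt',\qquad0<t<1.
\]
At best $u$ is determined up to sign. We give Sobolev spaces on intervals the restriction norm, and we let $\mathfrak{U}$ be the set of $\K$-valued functions in the unit ball of $H^{s}(0,1)$. For $\tau\in(0,1)$ and $m\ge0$ the worst error on $(0,\tau)$ is
\[
\Delta_{m}^{\rm auto}(\ep,\tau)=\sup\ \min_{\pm}\|u\pm v\|_{L^{2}(0,\tau)},
\]
where the supremum is taken over all pairs with
\begin{equation}
\label{admissible}
u,v\in\mathfrak{U},\qquad\|u*u-v*v\|_{L^{2}(0,1)}\le\ep,\qquad\|u\|_{L^{2}(0,1-\tau)}\ge m.
\end{equation}
For $m=0$ the last condition is void. In that case there is no stability for $\tau>1/2$, because every $u$ supported in $(1/2,1)$ has $u*u=0$ on $(0,1)$.

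\begin{theorem}
\label{th:auto}
Let $s>0$. The following estimates hold for all sufficiently small $\ep$.
\begin{itemize}
\item[(i)] Uniformly in $\tau\in[1/4,1/2]$,
\[
c\,\La(\ep,1-2\tau)^{-s}\le\Delta_{0}^{\rm auto}(\ep,\tau)\le C\,\La(\ep,1-2\tau)^{-s}.
\]
In particular, the error on $(0,1/2)$ is of exact order $|\ln\ep|^{-2s/3}$ for real functions and $|\ln\ep|^{-s/2}$ for complex ones.
\item[(ii)] For fixed $\tau\in(0,1)$ and $m>0$ we have $\Delta_{m}^{\rm auto}(\ep,\tau)\le C|\ln\ep|^{-s}$. If $m$ is small enough in terms of $s$ and $\tau$, then also $\Delta_{m}^{\rm auto}(\ep,\tau)\ge c|\ln\ep|^{-s}$.
\end{itemize}
\end{theorem}

The link with Theorem~\ref{th:main} is the identity $u*u-v*v=(u-v)*(u+v)$. However, a function in $H^{s}(0,1)$ may have a jump at the origin when it is extended by zero, and then the extension is not in $H^{s}(\R)$ for $s\ge1/2$. We deal with this by means of the following lemma, which is proved in Appendix~\ref{app:jump}. Functions on $(0,\infty)$ are always extended by zero.

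\begin{lemma}
\label{lem:jump}
For every $h\in H^{s}(0,\infty)$ and every $N>0$
\[
\|h\|\le C(s)\left(\|\hat h\|_{L^{2}(-N,N)}+N^{-s}\|h\|_{H^{s}(0,\infty)}\right).
\]
\end{lemma}

It allows us to prove the upper bound in the classical setting of Titchmarsh's theorem, with no conditions at the origin.

\begin{theorem}
\label{th:interval}
Let $\gamma>0$, $a\ge\gamma$, $b\ge\gamma$, $\eta\ge0$ and $a+b+\eta=1$. If $f,g\in\mathfrak{U}$ and $\|f*g\|_{L^{2}(0,1)}\le\ep$, where $0<\ep\le\ep_{0}(s)$, then
\[
\min\left\{\|f\|_{L^{2}(0,a)},\ \|g\|_{L^{2}(0,b)}\right\}\le C(s,\gamma)\,\La(\ep,\eta)^{-s}.
\]
\end{theorem}
\begin{proof}
We extend $f$ and $g$ to $\K$-valued functions in $H^{s}(0,\infty)$ that vanish for $t>2$. This does not change $f*g$ on $(0,1)$. After division by a constant we may assume that their norms in $H^{s}(0,\infty)$ are at most $1$. Take $k=\lceil s\rceil$ and apply Theorem~\ref{th:UB} to $f(t+a)$ and $g(t+b)$. By symmetry we may suppose that (\ref{UB}) holds for the first of them, that is,
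\begin{equation}
\label{UBa}
\|f\|_{<a}+\left\|(1+M|t-a|)^{k}\,\Pi f\right\|_{<a}\le C\left(E(f)+L^{-k}\right).
\end{equation}
We need to show that $E(f)\le CM^{-s}$. Fix $\vartheta\in C_{0}^{\infty}(-1,\gamma/2)$ equal to $1$ near the origin. The function $(1-\vartheta)f$ is bounded in $H^{s}(\R)$, so by (\ref{Eprop})
\[
E(f)\le CM^{-s}+\|\vartheta f\|.
\]
Write $\vartheta f=\vartheta\,\Pi f+\vartheta(f-\Pi f)$. The right-hand side of (\ref{UBa}) is bounded, and $a-t\ge\gamma/2$ on the support of $\vartheta$. Hence $\|\vartheta\,\Pi f\|\le CM^{-k}$. The Fourier transform of $f-\Pi f$ vanishes on $(-M,M)$. By Young's inequality, the Fourier transform of $\vartheta(f-\Pi f)$ has norm at most
\[
C\int_{|y|\ge M/2}|\hat\vartheta(y)|\,dy\le CM^{-k}
\]
in $L^{2}(-M/2,M/2)$. Lemma~\ref{lem:jump} with $h=\vartheta f$ and $N=M/2$ now gives $\|\vartheta f\|\le CM^{-s}$, as required.
\end{proof}

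\begin{proof}[Proof of Theorem~\ref{th:auto}]
For a pair satisfying (\ref{admissible}) let $f=(u-v)/2$ and $g=(u+v)/2$. Then $f,g\in\mathfrak{U}$ and $\|f*g\|_{L^{2}(0,1)}\le\ep$. The upper bound in (i) is Theorem~\ref{th:interval} with $a=b=\tau$ and $\gamma=1/4$.

We turn to the upper bound in (ii). Since $\mathfrak{U}$ is compact in $L^{2}(0,1)$, there is $\eta\in(0,(1-\tau)/2)$, depending only on $s$, $\tau$ and $m$, such that every function in $\mathfrak{U}$ has $L^{2}$ norm at most $m/2$ on $(1-\tau-\eta,1-\tau)$. Let $b=1-\tau-\eta$. Then $\|u\|_{L^{2}(0,b)}\ge m/2$. Since $u=f+g$, we may assume, changing the sign of $v$ if necessary, that $\|g\|_{L^{2}(0,b)}\ge m/4$. We apply Theorem~\ref{th:interval} with $a=\tau$ and note that $\La\ge\eta L$. For small $\ep$ the resulting bound $CL^{-s}$ is less than $m/4$, and therefore it applies to $\|f\|_{L^{2}(0,\tau)}$.

For the lower bound in (i), take the functions $f$, $g$ and the numbers $a$, $b$ constructed in Section~\ref{sec:LB} for $\eta=1-2\tau$. The functions are supported in $[-1/8,1/8]$, so we may assume that $a$ and $b$ lie in this interval. Translate $f$ by $\tau-a$ and $g$ by $\tau-b$. The new functions are supported in $[\tau-1/4,\tau+1/4]\subset[0,1]$. Their norms in $L^{2}(0,\tau)$ are at least $c\La^{-s}$, and $\|f*g\|_{L^{2}(0,1)}\le\ep$. The required pair is
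\begin{equation}
\label{uv}
u=\frac{g+f}{2},\qquad v=\frac{g-f}{2}.
\end{equation}

For the lower bound in (ii), take $f$ and $g$ from Lemma~\ref{lem:separated} with $2r=\min\{\tau,1-\tau\}$, translate both by $r$, and use (\ref{uv}) again. With the constant $c$ of that lemma, for small $\ep$ we have $\|u\|_{L^{2}(0,1-\tau)}\ge c/4$ and $\min_{\pm}\|u\pm v\|_{L^{2}(0,\tau)}=cL^{-s}$.
\end{proof}

As an illustration, let $u\in\mathfrak{U}$ be any function whose support contains the origin, which is the condition used for uniqueness in \cite{goho94,hwd22}. Suppose that the data $Y$ satisfy $\|Y-u*u\|_{L^{2}(0,1)}\le\ep$, and let $v_{\ep}$ minimize the Tikhonov functional
\[
\|v*v-Y\|_{L^{2}(0,1)}^{2}+\ep^{2}\|v\|_{H^{s}(0,1)}^{2}.
\]
Its value at $u$ is at most $2\ep^{2}$. Hence the pair $u/2$, $v_{\ep}/2$ satisfies (\ref{admissible}) with $m=\|u\|_{L^{2}(0,1-\tau)}/2>0$. By Theorem~\ref{th:auto}(ii), for every $\tau\in(0,1)$
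\[
\min_{\pm}\|u\pm v_{\ep}\|_{L^{2}(0,\tau)}=O(|\ln\ep|^{-s}).
\]
No source condition and no assumption on the sign of $u$ is involved.

\appendix

\section{Estimate of the Poisson kernel of the strip}
\label{app:kernel}
Here we prove Lemma~\ref{lem:kernel}. Let $\alpha=\pi\sigma/R\in(0,\pi)$, $\beta=\pi y/R$ and $\gamma=\pi y'/R$. Then
\[
\frac{R\,P_{1}(z,y')}{\sigma P_{*}(y')}=\frac{\sin\alpha}{\alpha}\,X(\gamma),\qquad
X(\gamma)=\frac{\cosh\gamma+1}{\cosh(\gamma-\beta)+\cos\alpha}.
\]
Since $\cosh(\gamma-\beta)\le e^{|\beta|}\cosh\gamma$, we have $X(\gamma)\ge e^{-|\beta|}$. By the convexity of the reciprocal,
\[
\frac{X(\gamma)+X(-\gamma)}{2}\ge\frac{\cosh\gamma+1}{\cosh\gamma\cosh\beta+\cos\alpha}\ge\frac{1}{\cosh\beta}\ge e^{-\beta^{2}/2}.
\]
We combine these bounds with $\sin\alpha/\alpha\ge1-\alpha^{2}/6$ and with the inequality $pq\ge p+q-1$ for $p,q\in[0,1]$. Since $|z|<R$, this gives
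\[
\frac{\sin\alpha}{\alpha}\,e^{-|\beta|}\ge1-\frac{\alpha^{2}}{6}-|\beta|\ge1-\left(\frac{\pi^{2}}{6}+\pi\right)\frac{|z|}{R},
\]
\[
\frac{\sin\alpha}{\alpha}\,e^{-\beta^{2}/2}\ge1-\frac{\alpha^{2}}{6}-\frac{\beta^{2}}{2}\ge1-\frac{\pi^{2}}{2}\cdot\frac{|z|^{2}}{R^{2}}.
\]
Both $\pi^{2}/6+\pi$ and $\pi^{2}/2$ are less than $5$, and the lemma follows.

\section{Functions with a jump at the origin}
\label{app:jump}
Here we prove Lemma~\ref{lem:jump}. A reflection of sufficiently high order extends $h$ from $(0,\infty)$ to a function $\tilde h$ on $\R$ that satisfies both
\[
\|\tilde h\|\le C\|h\|\qquad\text{and}\qquad\|\tilde h\|_{H^{s}}\le C\|h\|_{H^{s}(0,\infty)}.
\]
Let $\delta\in(0,1)$. Write $\tilde h=h_{1}+h_{2}$, where $\hat h_{1}$ is the restriction of the Fourier transform of $\tilde h$ to $|y|\le\delta N$. Then
\[
|h_{1}(0)|\le C\sqrt{\delta N}\,\|h\|,\qquad\|h_{1}'\|\le C\delta N\|h\|,\qquad\|h_{2}\|\le C(\delta N)^{-s}\|h\|_{H^{s}(0,\infty)}.
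\]
Let $\mathbf{1}_{+}$ be the indicator function of $(0,\infty)$, so that $h=\mathbf{1}_{+}h_{1}+\mathbf{1}_{+}h_{2}$. Integration by parts gives
\[
iy\,\widehat{\mathbf{1}_{+}h_{1}}(y)=h_{1}(0)+\widehat{\mathbf{1}_{+}h_{1}'}(y).
\]
Hence the norm of $\widehat{\mathbf{1}_{+}h_{1}}$ in $L^{2}(|y|>N)$ is at most $C\sqrt\delta\,\|h\|$. By Plancherel's theorem,
\[
\|h\|\le\|\hat h\|_{L^{2}(-N,N)}+C\sqrt\delta\,\|h\|+C(\delta N)^{-s}\|h\|_{H^{s}(0,\infty)}.
\]
Choosing $\delta$ so that $C\sqrt\delta\le1/2$ completes the proof.

\end{document}
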